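\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newcommand{\E}{\mathsf{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\NM}{\mathbb{N}_M}
\newcommand{\NMs}{\mathbb{N}^{\star}_M}
\newcommand{\wpsi}{\widehat{\psi}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\Res}{Res}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Sharp Decay and Finite Support of Noise Covariances\\ in Dual-Tree Wavelet Decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The two trees of a dual-tree wavelet decomposition produce correlated coefficients, even from a white noise. Chaux, Pesquet and Duval proved that, with $N$ vanishing moments, the primal/dual cross-covariance at lag $\ell$ is $O(|\ell|^{-2N-1})$. This paper improves their result in two ways. First, we obtain the leading terms of the intra-band cross-covariances. The exponent $2N+1$ is exact in the detail subbands of the usual compactly supported and spline wavelets. In the approximation subband it can be raised to $2N+2$, which is best possible. Secondly, and mainly, we show that a suitable choice of wavelets removes the algebraic tail from the detail subbands. For every number of bands $M\ge2$ and every integer $K\ge0$, we construct real orthonormal wavelets of order $K+1/2$ for which all the white noise cross-covariances between detail subbands of the same scale are zero for $|\ell|>K$. Under a mild regularity condition, no higher order is compatible with this support, and the extremal dyadic low-pass filter has a unique modulus. No compactly supported wavelet has a finitely supported cross-covariance.
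\end{abstract}

\begin{IEEEkeywords}
Dual-tree, Hilbert transform, $M$-band wavelets, noise, cross-covariance, vanishing moments, banded matrices, filter design.
\end{IEEEkeywords}

\section{Introduction}

A dual-tree transform analyzes a signal in two orthonormal wavelet bases whose mother wavelets are Hilbert transforms of each other \cite{Kingsbury,Selesnick,SBK}. An $M$-band version is available \cite{CDP}. For a modest redundancy, one gains directional selectivity and approximate shift invariance. The redundancy has a statistical cost: a white noise stays white within each tree, but the trees are correlated with each other. Estimators that work on blocks of coefficients have to take this into account \cite{Stein}.

These correlations were studied by Chaux, Pesquet and Duval \cite{CPD}. Their main decay result \cite[Props.~4 and 5]{CPD} concerns sufficiently localized wavelets, with $N_m$ vanishing moments in subband $m\ne0$, and a noise that is white or has an exponentially decaying autocovariance. It bounds the primal/dual cross-covariance in subband $m$ by a multiple of $|\ell|^{-2N_m-1}$. The approximation subband $m=0$ is included, with $N_0=\min_{m\neq0}N_m$.

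Related estimates are also of algebraic type. Beylkin, Coifman and Rokhlin bounded the wavelet matrices of singular integral operators \cite{BCR}, and Beylkin computed the matrix of the Hilbert transform for compactly supported wavelets \cite{Beylkin}. Chaudhury and Unser proved that the Hilbert transform of a regular wavelet with $N$ vanishing moments is $O(|t|^{-N-1})$, and that this is sharp \cite{CU11}. Applied to the autocorrelation of the wavelet, their bound gives the exponent $2N+1$ again. Later work has dealt with approximate Hilbert pairs \cite{ACGR} and with their covariances for long-memory processes \cite{AG}. Band-limited wavelets of Meyer type can give a rapid decay \cite[Sec.~V-B]{CPD}. To our knowledge, no orthonormal wavelet with a finitely supported cross-covariance has been described.

Two questions therefore arise:
\begin{enumerate}
\item \emph{sharpness}: for a given wavelet, is $2N_m+1$ the true exponent?
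\item \emph{design}: can the wavelet be chosen so that the cross-covariances vanish beyond some lag, and how small can this lag be?
\end{enumerate}
We answer both. The exponent is sharp for $m\neq0$ and is not sharp for $m=0$. Finite support can be achieved for every $M$, and the smallest possible maximal lag for $N$ vanishing moments is exactly $N$. The reason is that the algebraic tail comes from the singularity of $\sign(\omega)|\wpsi_m(\omega)|^2$ at the origin. If $|\wpsi_m(\omega)|^2$ behaves like an \emph{odd} power of $|\omega|$, then the sign function cancels a singularity instead of creating one.

Several of our tools come from earlier work. Wavelets of non-integer order are familiar from fractional splines \cite{UB}, which were used to build Hilbert pairs in \cite{CU09}. Our fixed point equation \eqref{eq:fixed} is a frequency-domain counterpart of Beylkin's two-scale system \cite{Beylkin}. Its solution is an absorption probability for the Markov chain attached to a low-pass filter, as in \cite{DGH}. Those works start from the filter, whereas we prescribe the solution and recover the filter from it. For this we use L\"owner's formula for interlacing spectra, as in \cite{GE}. Integrals of powers of the sine also appear in Daubechies's maximally flat filters \cite{Daub}.

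Section~\ref{se:dt} fixes the setting, and Section~\ref{se:mom} expresses the white noise covariances through one function of the primal tree. Section~\ref{se:asym} gives the sharp decay rates. Section~\ref{se:fam} contains the main result (Prop.~\ref{p:main}) and its converse (Prop.~\ref{p:opt}). Some numerical values are given in Section~\ref{se:num}, and Section~\ref{se:conc} concludes. The proofs are in the appendices.

We write $\NN=\{0,1,\ldots\}$, $\NM=\{0,\ldots,M-1\}$ and $\NMs=\{1,\ldots,M-1\}$. The Kronecker sequence is $(\delta_k)$, a star denotes the conjugate or the adjoint, and $\widehat f(\omega)=\int f(t)e^{-\imath\omega t}dt$. For $\theta\in(0,2\pi)$ and $p\in\NM$, we set $\theta_p=(\theta+2\pi p)/M$. Identities between measurable functions are meant almost everywhere.

\section{$M$-band dual-tree wavelet analysis}\label{se:dt}

Fix an integer $M\ge2$. By an \emph{orthonormal analysis} we mean real functions $\psi_m\in\LL^2(\RR)$ and $2\pi$-periodic frequency responses $H_m$, $m\in\NM$, such that
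\begin{equation}\label{eq:scal}
\sqrt M\,\wpsi_m(M\omega)=H_m(\omega)\wpsi_0(\omega),
\end{equation}
the matrix $U(\theta)=M^{-1/2}\big(H_m(\theta_p)\big)_{m,p\in\NM}$ is unitary, and the functions $\Phi_m=|\wpsi_m|^2$ satisfy
\begin{equation}\label{eq:orth}
\sum_{k\in\ZZ}\Phi_0(\omega+2k\pi)=1,\qquad \lim_{\omega\to0}\Phi_0(\omega)=1 .
\end{equation}
It is classical that the functions $M^{-j/2}\psi_m(M^{-j}t-k)$, $m\in\NMs$, $(j,k)\in\ZZ^2$, then form an orthonormal basis of $\LL^2(\RR)$ \cite{Daub,Steffen}.

We take the dual tree of \cite{CDP,CPD}. It consists of the real functions $\psi_m^\HH$ defined by
\begin{align}
\wpsi_m^\HH(\omega)&=-\imath\sign(\omega)\,\wpsi_m(\omega), && m\in\NMs,\label{eq:dual}\\
\wpsi_0^\HH(\omega)&=(-1)^ke^{-\imath(d+1/2)\omega}\,\wpsi_0(\omega), && \omega\in[2k\pi,2(k+1)\pi),\ k\in\NN,\label{eq:dual0}
\end{align}
where $d\in\ZZ$ is a fixed delay.

The analysis is said to have \emph{order} $N>0$ if $\wpsi_m(\omega)=O(|\omega|^N)$ as $\omega\to0$ for all $m\in\NMs$. For an integer $N$, this is the vanishing moment condition used in \cite{CPD}. Since $U$ is unitary, $\Phi_0(\omega/M)=\sum_{m\in\NM}\Phi_m(\omega)$. Summing over the scales shows that an analysis of order $N$ satisfies
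\begin{equation}\label{eq:flat}
\sum_{k\ne0}\Phi_0(\omega+2k\pi)=1-\Phi_0(\omega)=\sum_{i\ge0}\sum_{m\in\NMs}\Phi_m(M^{-i}\omega)=O(|\omega|^{2N}).
\end{equation}

\section{Second-order moments of the noise coefficients}\label{se:mom}

\subsection{Stationary noise}
Let $n$ be a real, zero-mean, wide-sense stationary noise with autocovariance $\Gamma_n$ and bounded spectral density $S=\widehat\Gamma_n$. A white noise corresponds to $S=\sigma^2>0$. Let $n_{j,m}[k]$ and $n^\HH_{j,m}[k]$ be its primal and dual coefficients at scale $j$. By \cite[Prop.~1]{CPD} and Parseval's formula,
\begin{equation}\label{eq:cov}
\Gamma^j_{m,m'}[\ell]:=\E\{n_{j,m}[k+\ell]\,n^\HH_{j,m'}[k]\}
=\frac1{2\pi}\int_\RR S(M^{-j}\omega)\,\wpsi_m(\omega)\,\wpsi^\HH_{m'}(\omega)^*e^{-\imath\ell\omega}d\omega .
\end{equation}
Introduce the even functions $g_{j,m}(\omega)=S(M^{-j}\omega)\Phi_m(\omega)$ and the half-integers $x_\ell=d+\frac12-\ell$. Inserting \eqref{eq:dual} and \eqref{eq:dual0} in \eqref{eq:cov}, we get
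\begin{align}
\Gamma^j_{m,m}[\ell]&=\frac1\pi\int_0^\infty g_{j,m}(\omega)\sin(\ell\omega)\,d\omega,\qquad m\in\NMs,\label{eq:covm}\\
\Gamma^j_{0,0}[\ell]&=\frac1\pi\int_0^{2\pi}\Sigma_j(\theta)\cos(x_\ell\theta)\,d\theta,\qquad
\Sigma_j(\theta)=\sum_{k\ge0}g_{j,0}(\theta+2k\pi).\label{eq:cov0}
\end{align}
In \eqref{eq:cov0}, the sign $(-1)^k$ of \eqref{eq:dual0} has been cancelled by $e^{2\imath k\pi x_\ell}=(-1)^k$. This cancellation uses the fact that the lag is an integer.

\subsection{White noise}
For a white noise, \eqref{eq:cov} does not depend on $j$, and we drop this index. Define the \emph{profile} of the analysis as
\begin{equation}\label{eq:F}
F(\theta)=\sum_{k<0}\Phi_0(\theta+2k\pi),\qquad \theta\in(0,2\pi).
\end{equation}
This is the share of the periodized spectrum of $\psi_0$ that comes from negative frequencies. By \eqref{eq:orth} and the evenness of $\Phi_0$,
\begin{equation}\label{eq:Fsym}
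0\le F(\theta)\le1-\Phi_0(\theta),\qquad F(2\pi-\theta)=1-F(\theta).
\end{equation}
The profile is absolutely continuous on $[0,2\pi]$ whenever $\Phi_0$ is absolutely continuous with $\Phi_0'\in\LL^1(\RR)$. This holds under the assumptions of \cite[Prop.~4]{CPD}, and also when $t\psi_0(t)\in\LL^2(\RR)$.

\begin{prop}\label{p:prof}
Let $n$ be white and let $V(\theta)=U(\theta)\diag\big(F(\theta_0),\ldots,F(\theta_{M-1})\big)U(\theta)^*$. Then
\begin{equation}\label{eq:fixed}
F(\theta)=\frac1M\sum_{p\in\NM}|H_0(\theta_p)|^2F(\theta_p)
\end{equation}
and, for all $m,m'\in\NMs$ and $\ell\in\ZZ$,
\begin{equation}\label{eq:V}
\Gamma_{m,m'}[\ell]=\frac{\imath\sigma^2}{2\pi}\int_0^{2\pi}\big(\delta_{m-m'}-2V_{m,m'}(\theta)\big)e^{-\imath\ell\theta}d\theta .
\end{equation}
If $F$ is absolutely continuous and $a_k=\int_0^{2\pi}F'(\theta)e^{-\imath k\theta}d\theta$, then
\begin{align}
\sum_{m\in\NMs}\Gamma_{m,m}[\ell]&=\sigma^2\,\frac{a_\ell-a_{M\ell}}{\pi\ell},\qquad \ell\ne0,\label{eq:trace}\\
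\Gamma_{0,0}[\ell]&=\frac{\sigma^2}{\pi x_\ell}\int_0^{2\pi}F'(\theta)\sin(x_\ell\theta)\,d\theta,\qquad \ell\in\ZZ.\label{eq:app}
\end{align}
\end{prop}
\begin{IEEEproof}
See Appendix~\ref{a:prof}.
\end{IEEEproof}

\section{Sharp asymptotic properties}\label{se:asym}

We say that subband $m$ is \emph{$r$-regular} if $\Phi_m$ and $S$ are of class $C^r$, the derivatives of $\Phi_m$ of orders $0,\ldots,r$ are integrable, and those of $S$ are bounded. The condition on $\Phi_m$ is that of \cite[Prop.~4]{CPD} when $r=2N_m+1$. It holds for every $r$ if $\psi_m$ has compact support. The condition on $S$ holds for a white noise and whenever $\int(1+|\tau|)^r|\Gamma_n(\tau)|\,d\tau<\infty$. It is thus weaker than the exponential decay required in \cite[Prop.~5]{CPD}.

\begin{prop}\label{p:asym}
Let $N_1,\ldots,N_{M-1}$ be positive integers such that $\wpsi_m(\omega)=O(|\omega|^{N_m})$ as $\omega\to0$. Let $N_0=\min_{m\in\NMs}N_m$ and $j\in\ZZ$.
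\begin{enumerate}
\item[(i)] If a subband $m\ne0$ is $(2N_m+1)$-regular, then
\[
\lim_{|\ell|\to\infty}\ell^{2N_m+1}\,\Gamma^j_{m,m}[\ell]=\frac{(-1)^{N_m}}{\pi}\,S(0)\,\Phi_m^{(2N_m)}(0).
\]
\item[(ii)] If subband $0$ is $(2N_0+1)$-regular, then $\Gamma^j_{0,0}[\ell]=o(|\ell|^{-2N_0-1})$.
\item[(iii)] If subband $0$ is $(2N_0+2)$-regular, then
\begin{equation}\label{eq:lim0}
\lim_{|\ell|\to\infty}\ell^{2N_0+2}\,\Gamma^j_{0,0}[\ell]=\frac{2(-1)^{N_0+1}}{\pi}\sum_{k\ge1}g_{j,0}^{(2N_0+1)}(2k\pi).
\end{equation}
Moreover, one constant $C$ satisfies $|\Gamma^j_{0,0}[\ell]|\le C/(1+|\ell|^{2N_0+2})$ for all $j\ge0$ and $\ell\in\ZZ$.
\end{enumerate}
\end{prop}
\begin{IEEEproof}
See Appendix~\ref{a:asym}.
\end{IEEEproof}

Part (i) is the standard endpoint expansion of a Fourier integral. It shows that the bound of \cite{CPD} is attained when $\psi_m$ has exactly $N_m$ vanishing moments and $S(0)\ne0$. Part (ii) improves that bound under the same assumptions, and part (iii) gains a full power of $\ell$.

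The new exponent is optimal for every $N_0$. Consider the dyadic orthonormal spline wavelets with $N$ vanishing moments, for which $\Phi_0(\omega)=\omega^{-2N}/\sum_k(\omega+2k\pi)^{-2N}$ \cite{Daub}. This function is $\big(\sin(\omega/2)/\omega\big)^{2N}$ divided by a positive trigonometric polynomial, so all its derivatives are integrable. Also
\[
\Phi_0(\theta+2k\pi)=\theta^{2N}(\theta+2k\pi)^{-2N}\,\Phi_0(\theta),\qquad \Phi_0(\theta)=1+O(\theta^2).
\]
Hence $\Phi_0^{(2N+1)}(2k\pi)=-2N(2N+1)!\,(2k\pi)^{-2N-1}$ for $k\geq1$. For a white noise, \eqref{eq:lim0} becomes
\begin{equation}\label{eq:spline}
\lim_{|\ell|\to\infty}\ell^{2N+2}\,\Gamma_{0,0}[\ell]=(-1)^N\sigma^2\,\frac{4N\,(2N+1)!\,\zeta(2N+1)}{\pi\,(2\pi)^{2N+1}}\neq0,
\end{equation}
where $\zeta$ is the Riemann zeta function.

\section{Wavelet families with finitely supported cross-covariances}\label{se:fam}

\subsection{Existence}
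By Prop.~\ref{p:asym}(i), a better decay in the detail subbands requires different wavelets. Formula \eqref{eq:trace} suggests taking a trigonometric polynomial for $F'$. For $K\in\NN$ and $u\in\RR$, let
\begin{equation}\label{eq:FK}
\rho_K(u)=\frac{4^K}{2\pi\binom{2K}{K}}\sin^{2K}\frac u2=\frac1{2\pi}\sum_{|k|\le K}a_ke^{\imath ku},
\qquad F_K(u)=\int_0^u\rho_K(v)\,dv,
\end{equation}
where $a_k=(-1)^k\binom{2K}{K+k}/\binom{2K}{K}$. We set $a_k=0$ for $|k|>K$.

\begin{prop}[Main result]\label{p:main}
For every $M\ge2$ and every $K\in\NN$, there is an $M$-band orthonormal analysis with profile $F_K$ that has the following properties.
\begin{enumerate}
\item[(i)] It has order $K+1/2$, and $t^K\psi_m(t)\in\LL^2(\RR)$ for all $m\in\NM$.
\item[(ii)] For a white noise, at every scale,
\begin{equation}\label{eq:band}
\Gamma_{m,m'}[\ell]=0\qquad\text{for all } m,m'\in\NMs \text{ and all } |\ell|>K .
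\end{equation}
\item[(iii)] For a white noise, at every scale and for all $\ell\in\ZZ$,
\begin{equation}\label{eq:appK}
\Gamma_{0,0}[\ell]=\frac{\sigma^2}{\pi^2x_\ell^2}\prod_{q=1}^K\frac{q^2}{q^2-x_\ell^2}=O(|\ell|^{-2K-2}).
\end{equation}
\end{enumerate}
\end{prop}
\begin{IEEEproof}
See Appendices~\ref{a:inter} and \ref{a:main}, where the filters are given explicitly.
\end{IEEEproof}

By (i), the integrals $\int t^q\psi_m(t)\,dt$, for $m\ne0$ and $q<K$, converge absolutely and vanish. With $K$ vanishing moments, the bound of \cite{CPD} is $O(|\ell|^{-2K-1})$ in every subband. Here it is replaced by zero in the detail subbands, inter-band terms included, and by $O(|\ell|^{-2K-2})$ in the approximation subband. Each tree is orthonormal, so the covariance matrix of all the detail coefficients of one scale is block banded. For a Gaussian white noise, these coefficients form a $K$-dependent vector sequence.

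Property \eqref{eq:band} concerns a white noise and a single scale. For a colored noise with $\Gamma_n\in\LL^1(\RR)\cap\LL^2(\RR)$, it holds in the limit $j\to\infty$, by \cite[Prop.~7]{CPD}. When $M\ge3$, subbands $m$ and $M-m$ form a cosine/sine pair. They are not numbered by increasing frequency, and no frequency selectivity is claimed.

\subsection{Optimality}
The following converse only assumes that the sum of the intra-band cross-covariances has finite support.

\begin{prop}\label{p:opt}
Consider a white noise and an $M$-band orthonormal analysis with an absolutely continuous profile $F$. Assume that $\sum_{m\in\NMs}\Gamma_{m,m}[\ell]=0$ for all $|\ell|>K$. Then $F'$ is a trigonometric polynomial of degree at most $K$, and the following hold.
\begin{enumerate}
\item[(i)] If the analysis has order $N$, then $N\le K+1/2$.
\item[(ii)] If it has order $N>K-1/2$, then $F=F_K$. If in addition $M=2$, then $|H_0|$ is given by \eqref{eq:H0} below.
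\item[(iii)] $\Phi_0$ cannot be of class $C^{2K+2}$ with integrable derivatives up to this order. In particular, $\psi_0$ is neither compactly supported nor exponentially decaying.
\item[(iv)] $\Gamma_{0,0}$ does not have finite support.
\end{enumerate}
\end{prop}
\begin{IEEEproof}
See Appendix~\ref{a:opt}.
\end{IEEEproof}

Thus, among analyses of integer order $N$ with an absolutely continuous profile, the smallest $K$ for which \eqref{eq:band} can hold is $K=N$, whatever the value of $M$. Parts (iii) and (iv) show that filters with infinite impulse response, and a tail in the approximation subband, cannot be avoided.

\subsection{The dyadic case}
For $M=2$, equation \eqref{eq:fixed} can be solved for the filter, because $|H_0(\omega)|^2+|H_0(\omega+\pi)|^2=2$. With $F=F_K$, it gives
\begin{equation}\label{eq:H0}
|H_0(\omega)|^2=2\,\frac{\int_{2\omega}^{\omega+\pi}\sin^{2K}(u/2)\,du}{\int_{\omega}^{\omega+\pi}\sin^{2K}(u/2)\,du},\qquad 0\le\omega\le\pi .
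\end{equation}
In our construction, $H_0$ is even and nonnegative. For $K=0$ and $K=1$, the right-hand side of \eqref{eq:H0} equals, respectively,
\[
2\Big(1-\frac\omega\pi\Big)\qquad\text{and}\qquad 2\,\frac{\pi-\omega+\sin\omega+\sin2\omega}{\pi+2\sin\omega}.
\]
By \eqref{eq:trace}, the cross-covariance is
\begin{equation}\label{eq:dy}
\Gamma_{1,1}[\ell]=\sigma^2\,\frac{a_\ell-a_{2\ell}}{\pi\ell}\quad(\ell\neq0),\qquad \Gamma_{1,1}[0]=0 .
\end{equation}
For $K=0$ it vanishes identically: the wavelet is orthogonal to every integer translate of its Hilbert transform. For large $K$, the wavelets are as smooth as desired.

\begin{prop}\label{p:reg}
For $M=2$, the functions of Prop.~\ref{p:main} satisfy $\wpsi_m(\omega)=O(|\omega|^{-s_K})$ as $|\omega|\to\infty$, where
$s_K=\frac12\big(K\log_2\frac43-\log_2(2K+1)\big)$.
\end{prop}
\begin{IEEEproof}
See Appendix~\ref{a:reg}.
\end{IEEEproof}

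\subsection{Extension to the 2D case}
For a separable decomposition of a two-dimensional white noise, the cross-covariance between subbands $(m_1,m_2)$ and $(m_1',m_2')$ is $\sigma^{-2}\,\Gamma_{m_1,m_1'}[\ell_1]\,\Gamma_{m_2,m_2'}[\ell_2]$ \cite[Sec.~III-B]{CPD}. With the wavelets of Prop.~\ref{p:main} and four nonzero indices, it vanishes outside $\{-K,\ldots,K\}^2$. The directional coefficients are normalized sums and differences of primal and dual coefficients at the same position, so their covariances vanish outside the same square.

\section{Numerical values}\label{se:num}

Table~\ref{t:dy} lists the values given by \eqref{eq:dy}. Negative lags follow by oddness, and all the remaining values are zero.

\begin{table}[h]
\centering
\caption{Exact values of $-\pi\,\Gamma_{1,1}[\ell]/\sigma^2$ in the dyadic case.}\label{t:dy}
\begin{tabular}{|c||c|c|c|c|c|}
\hline
$K\ \backslash\ \ell$ & 1 & 2 & 3 & 4 & $\ge5$\\
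\hline\hline
0 & 0 & 0 & 0 & 0 & 0\\ \hline
1 & $1/2$ & 0 & 0 & 0 & 0\\ \hline
2 & $5/6$ & $-1/12$ & 0 & 0 & 0\\ \hline
3 & $21/20$ & $-3/20$ & $1/60$ & 0 & 0\\ \hline
4 & $6/5$ & $-27/140$ & $4/105$ & $-1/280$ & 0\\ \hline
\end{tabular}
\end{table}

The values published in \cite[Table~II]{CPD} provide an independent check of \eqref{eq:spline}. For the Haar wavelet with $d=0$ and $\sigma=1$, they give $x_\ell^4\,\Gamma_{0,0}[\ell]=-0.0574$, $-0.0424$ and $-0.0396$ at $\ell=-1,-2,-3$. The predicted limit is $-3\zeta(3)/\pi^4\approx-0.0370$. For the Franklin wavelet, \eqref{eq:spline} gives $\Gamma_{0,0}[\ell]\sim30\zeta(5)\pi^{-6}\ell^{-6}$, where \cite{CPD} gives $O(|\ell|^{-5})$.

\section{Conclusion}\label{se:conc}

For the usual compactly supported and spline wavelets, the primal/dual noise covariances decay with exponent $2N_m+1$ in the detail subbands and at least $2N_0+2$ in the approximation subband. The first of these tails is not inherent in exact Hilbert pairs. Wavelets of order $K+1/2$ can confine the white noise correlations between the details of one scale to $|\ell|\le K$, and this trade-off is optimal. We have not studied inter-scale correlations, the effect of truncating the filters, or the design of more selective $M$-band filters with the same property.

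\appendices

\section{Proof of Proposition~\ref{p:prof}}\label{a:prof}

Write $k=p+Mk'$ with $p\in\NM$. Then $\theta+2k\pi=M(\theta_p+2k'\pi)$, and $k<0$ if and only if $k'<0$. By \eqref{eq:scal}, for all $m,m'\in\NM$,
\[
\sum_{k<0}(\wpsi_m\wpsi_{m'}^*)(\theta+2k\pi)=\sum_{p\in\NM}U_{m,p}(\theta)U_{m',p}(\theta)^*F(\theta_p)=V_{m,m'}(\theta).
\]
The case $m=m'=0$ is \eqref{eq:fixed}, that is, $V_{0,0}=F$. The same calculation with a sum over all $k\in\ZZ$ gives $\delta_{m-m'}$. For $m'\ne0$ we have $\wpsi_m(\wpsi_{m'}^\HH)^*=\imath\sign(\cdot)\,\wpsi_m\wpsi_{m'}^*$. Periodizing the integrand of \eqref{eq:cov} therefore gives \eqref{eq:V}.

Now let $F$ be absolutely continuous. By \eqref{eq:orth} and \eqref{eq:Fsym}, $F(0)=0$ and $F(2\pi)=1$. Taking the trace of $V$ gives $\sum_{m\in\NMs}V_{m,m}(\theta)=\sum_pF(\theta_p)-F(\theta)$. For $\ell\ne0$, integration by parts yields
\[
\int_0^{2\pi}F(\theta)e^{-\imath\ell\theta}d\theta=\frac{a_\ell-1}{\imath\ell},\qquad
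\int_0^{2\pi}\sum_pF(\theta_p)e^{-\imath\ell\theta}d\theta=M\int_0^{2\pi}F(u)e^{-\imath M\ell u}du=\frac{a_{M\ell}-1}{\imath\ell}.
\]
Together with \eqref{eq:V}, this proves \eqref{eq:trace}. Finally, $\Sigma_j=\sigma^2(1-F)$ in \eqref{eq:cov0}, and one integration by parts gives \eqref{eq:app}.

\section{Proof of Proposition~\ref{p:asym}}\label{a:asym}

Write $g=g_{j,m}$ and $N=N_m$. If the subband is $r$-regular, Leibniz's rule shows that $g,\ldots,g^{(r)}$ are integrable, with norms bounded uniformly in $j\ge0$. In particular, $g,\ldots,g^{(r-1)}$ tend to zero at infinity.

(i) Since $\Phi_m(\omega)=O(\omega^{2N})$, we have $g^{(q)}(0)=0$ for $q<2N$ and $g^{(2N)}(0)=S(0)\Phi_m^{(2N)}(0)$. Integrating \eqref{eq:covm} by parts $2N+1$ times gives
\[
\pi\,\ell^{2N+1}\Gamma^j_{m,m}[\ell]=(-1)^N\Big(g^{(2N)}(0)+\int_0^\infty g^{(2N+1)}(\omega)\cos(\ell\omega)\,d\omega\Big).
\]
The integral tends to zero by the Riemann--Lebesgue lemma.

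(ii) and (iii). Let $m=0$, $\Sigma=\Sigma_j$ and $x=x_\ell$. On an interval $I$ of length $2\pi$, we have $\sup_I|h|\le\int_I(|h|+|h'|)$. Hence the series defining $\Sigma$ can be differentiated termwise, with uniform convergence on $[0,2\pi]$ up to order $r-1$ and convergence in $\LL^1$ at order $r$. In particular, $\Sigma^{(r-1)}$ is absolutely continuous. Since $g$ is even, for odd $q<r$ we have
\[
b_q:=\Sigma^{(q)}(0)+\Sigma^{(q)}(2\pi)=2\sum_{k\ge1}g^{(q)}(2k\pi).
\]
By \eqref{eq:flat}, $\Phi_0$ vanishes to order at least $2N$ at each point $2k\pi$ with $k\neq0$. The same is true of $g$. Thus $b_1=b_3=\cdots=b_{2N-1}=0$.

Because $\sin(2\pi x)=0$ and $\cos(2\pi x)=-1$, we have, whenever the derivatives involved are integrable,
\begin{align}
\int_0^{2\pi}h(\theta)\cos(x\theta)\,d\theta&=-\frac1x\int_0^{2\pi}h'(\theta)\sin(x\theta)\,d\theta\label{eq:ibp1}\\
&=-\frac1{x^2}\Big(h'(0)+h'(2\pi)+\int_0^{2\pi}h''(\theta)\cos(x\theta)\,d\theta\Big).\label{eq:ibp2}
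\end{align}
Applying \eqref{eq:ibp2} $N$ times to \eqref{eq:cov0} gives
\[
\pi\,\Gamma^j_{0,0}[\ell]=(-1)^Nx^{-2N}\int_0^{2\pi}\Sigma^{(2N)}(\theta)\cos(x\theta)\,d\theta .
\]
If $r=2N+1$, then \eqref{eq:ibp1} and the Riemann--Lebesgue lemma prove (ii). If $r=2N+2$, then \eqref{eq:ibp2} gives
\[
\pi\,x^{2N+2}\,\Gamma^j_{0,0}[\ell]=(-1)^{N+1}\Big(b_{2N+1}+\int_0^{2\pi}\Sigma^{(2N+2)}(\theta)\cos(x\theta)\,d\theta\Big),
\]
and \eqref{eq:lim0} follows. The right-hand side is bounded by a fixed multiple of $\|g^{(2N+1)}\|_1+\|g^{(2N+2)}\|_1$. Since $|x_\ell|$ is comparable to $1+|\ell|$, the uniform bound follows as well.

\section{An interlacing property}\label{a:inter}

We write $\rho=\rho_K$, and $\partial$ denotes differentiation.

\begin{lemma}\label{l:pos}
For $M\ge2$, the function $f=\prod_{q=1}^K\big(1+(Mq)^{-2}\partial^2\big)\rho$ is positive on $\RR$.
\end{lemma}
\begin{IEEEproof}
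The function $f$ is even and $2\pi$-periodic. The derivatives of $\rho$ of order less than $2K$ vanish at $0$, and $2\pi\rho^{(2K)}(0)=(K!)^2$. Hence $f(0)=1/(2\pi M^{2K})>0$, and it suffices to show that $f'\ge0$ on $[0,\pi]$.

Let $R_k(y)=\Res_{z=0}e^{2\imath yz}\sin^{-2k-2}z$, so that $R_0(y)=2\imath y$. Multiply the identity
\[
(\sin^{-2k}z)''=2k(2k+1)\sin^{-2k-2}z-4k^2\sin^{-2k}z
\]
by $e^{2\imath yz}$ and take residues. This gives $2k(2k+1)R_k(y)=4(k^2-y^2)R_{k-1}(y)$. Therefore $R_K(y)=\kappa\,\imath y\prod_{q=1}^K(1-y^2/q^2)$ for some constant $\kappa>0$. Using this with $y=k/M$ in each term of the Fourier expansion \eqref{eq:FK}, we obtain
\[
\frac\kappa M\,f'(u)=\Res_{z=0}\frac{\rho(u+2z/M)}{\sin^{2K+2}z}.
\]
Up to a positive constant, the function under the residue is
\begin{equation}\label{eq:laurent}
\frac1{\sin^2z}\Big(\sin\frac u2\cdot\frac{\cos(z/M)}{\cos(z/2)}\cdot\frac1{2\sin(z/2)}+\cos\frac u2\cdot\frac{\sin(z/M)}{\sin z}\Big)^{2K}.
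\end{equation}
For $0\le a\le1$ and $c>0$, the function $(1-a^2cz^2)/(1-cz^2)$ has nonnegative Taylor coefficients. By the product formulas for the sine and the cosine, so do $z/\sin z$, $\sin(az)/\sin z$ and $\cos(az)/\cos z$. Since $2/M\le1$, this applies to every factor in \eqref{eq:laurent}. For $u\in[0,\pi]$, all the Laurent coefficients of \eqref{eq:laurent} at $z=0$ are thus nonnegative, and so is the residue.
\end{IEEEproof}

Let $\mathcal P_K$ be the space of real trigonometric polynomials of degree at most $K$. It is the kernel of the operator $\mathcal D=\partial\prod_{q=1}^K(1+q^{-2}\partial^2)$, which has order $2K+1$. Its elements are therefore parametrized by their derivatives of orders $0,\ldots,2K$ at $0$. For $\theta\in\RR$ and $p\in\NM$, set
\[
\lambda_p(\theta)=F_K\Big(\frac{\theta+2\pi p}M\Big).
\]
For $r\in\NMs$, let $\nu_r$ be the unique element of $\mathcal P_K$ such that $\lambda_r(\theta)-\nu_r(\theta)=O(\theta^{2K+1})$ as $\theta\to0$.

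\begin{lemma}\label{l:inter}
For $r\in\NMs$, the function $\lambda_r-\nu_r$ has a zero of exact order $2K+1$ at $0$. For $\theta\in(0,2\pi)$, $p\in\NM$ and $r\in\NMs$,
\begin{gather}
\lambda_{r-1}(\theta)<\nu_r(\theta)<\lambda_r(\theta),\label{eq:inter}\\
\sum_{p\in\NM}\lambda_p(\theta)-\sum_{r\in\NMs}\nu_r(\theta)=F_K(\theta),\label{eq:sum}\\
\lambda_{M-1-p}(2\pi-\theta)=1-\lambda_p(\theta),\qquad \nu_{M-r}(2\pi-\theta)=1-\nu_r(\theta).\label{eq:sym}
\end{gather}
\end{lemma}
\begin{IEEEproof}
The function $e_r=\lambda_r-\nu_r$ has zero initial data at $0$ and solves $\mathcal De_r(\theta)=M^{-1}f\big((\theta+2\pi r)/M\big)$. The function $2\pi\rho\in\mathcal P_K$ is the fundamental solution of $\mathcal D$, by the values of its derivatives at $0$ given above. Hence
\[
e_r(\theta)=\frac{2\pi}M\int_0^\theta\rho(\theta-t)\,f\Big(\frac{t+2\pi r}M\Big)dt,\qquad\theta\in\RR .
\]
By Lemma~\ref{l:pos}, $e_r(\theta)$ has the strict sign of $\theta$ for $\theta\ne0$, and its zero at $0$ has exact order $2K+1$. Since $\nu_r$ is periodic, $\lambda_{r-1}(\theta)-\nu_r(\theta)=e_r(\theta-2\pi)$. This proves \eqref{eq:inter}.

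The function $F_K(u)-u/(2\pi)$ belongs to $\mathcal P_K$. Summation over $p$ removes the frequencies that are not multiples of $M$, and the linear terms cancel in $\sum_p\lambda_p-F_K$. So this function belongs to $\mathcal P_K$. It differs from $\sum_{r\in\NMs}\lambda_r(\theta)$ by $F_K(\theta/M)-F_K(\theta)=O(\theta^{2K+1})$. By uniqueness it equals $\sum_r\nu_r$, which is \eqref{eq:sum}.

Finally, $F_K(2\pi-u)=1-F_K(u)$ gives the first identity in \eqref{eq:sym}, as well as $\lambda_{M-r}(-\theta)=1-\lambda_r(\theta)$. Uniqueness and periodicity then give the second identity.
\end{IEEEproof}

\section{Proof of Proposition~\ref{p:main}}\label{a:main}

\subsection{An orthogonal matrix}
Fix $\theta\in(0,2\pi)$ and omit it from the notation. Define $P_p$, $p\in\NM$, by the partial fraction expansion
\begin{equation}\label{eq:pf}
\frac{\prod_{r\in\NMs}(z-\nu_r)}{\prod_{p\in\NM}(z-\lambda_p)}=\sum_{p\in\NM}\frac{P_p}{z-\lambda_p},
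\qquad\text{that is,}\qquad
P_p=\frac{\prod_{r}(\lambda_p-\nu_r)}{\prod_{q\ne p}(\lambda_p-\lambda_q)} .
\end{equation}
By \eqref{eq:inter}, the numerator and the denominator of $P_p$ each have $M-1-p$ negative factors, so $P_p>0$. Expand \eqref{eq:pf} at infinity and use \eqref{eq:sum}, then evaluate \eqref{eq:pf} at $z=\nu_r$. This gives
\begin{equation}\label{eq:mom}
\sum_pP_p=1,\qquad\sum_pP_p\lambda_p=F_K(\theta),\qquad\sum_p\frac{P_p}{\lambda_p-\nu_r}=0 .
\end{equation}
Define the real $M\times M$ matrix $Q=Q(\theta)$ by
\[
Q_{0,p}=\sqrt{P_p},\qquad Q_{r,p}=\frac{\beta_r\sqrt{P_p}}{\lambda_p-\nu_r},\qquad
\beta_r=\Big(\sum_p\frac{P_p}{(\lambda_p-\nu_r)^2}\Big)^{-1/2},\qquad r\in\NMs .
\]
Its rows have unit norm. The last identity in \eqref{eq:mom} shows that row $0$ is orthogonal to the others. For distinct $r,s\in\NMs$, the same identity and
\[
\frac{\nu_r-\nu_s}{(\lambda_p-\nu_r)(\lambda_p-\nu_s)}=\frac1{\lambda_p-\nu_r}-\frac1{\lambda_p-\nu_s}
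\]
show that rows $r$ and $s$ are orthogonal. Thus $Q$ is an orthogonal matrix. By \eqref{eq:mom} again, $\sum_pQ_{r,p}Q_{s,p}(\lambda_p-\nu_r)=0$ for all $r,s\in\NMs$. In other words,
\begin{equation}\label{eq:diag}
\sum_pQ_{r,p}\,Q_{s,p}\,\lambda_p=\nu_r\,\delta_{r-s},\qquad r,s\in\NMs .
\end{equation}
From \eqref{eq:sym}, we also get
\begin{equation}\label{eq:Qsym}
Q_{0,M-1-p}(2\pi-\theta)=Q_{0,p}(\theta),\qquad Q_{M-r,M-1-p}(2\pi-\theta)=-Q_{r,p}(\theta).
\end{equation}

We now examine $Q$ as $\theta\downarrow0$. All the $\lambda_p$ and $\nu_r$ are analytic. Among the differences occurring above, only the $\lambda_r-\nu_r$ vanish at $0$, and they do so to exact order $2K+1$. For $r\in\NMs$, both $P_r$ and $\beta_r^2$ are therefore $\theta^{2K+1}$ times a function that is analytic and positive at $0$. It follows that:
\begin{itemize}
\item $Q_{0,r}$ and $Q_{r,0}$ are $\theta^{K+1/2}$ times a function analytic at $0$;
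\item $Q_{r,p}$, for $p\notin\{0,r\}$, is $\theta^{2K+1}$ times a function analytic at $0$;
\item each diagonal entry is $1$ plus $\theta^{2K+1}$ times a function analytic at $0$, since it is positive and its row has unit norm.
\end{itemize}
In particular, $Q(\theta)-I$ and its first $K$ derivatives tend to zero as $\theta\downarrow0$. By \eqref{eq:Qsym}, as $\theta\uparrow2\pi$, we have $Q_{0,M-1}\to1$ and $Q_{r,r-1}\to-1$, while the other entries and the first $K$ derivatives of $Q$ tend to zero.

\subsection{The filters}
Define $2\pi$-periodic functions by
\[
B_0(\theta_p)=Q_{0,p}(\theta),\qquad B_r(\theta_p)=e^{\imath\theta/2}Q_{r,p}(\theta),\qquad r\in\NMs .
\]
They are analytic away from the points $\omega_p=2\pi p/M$. Just to the right of $\omega_p$ we have $\theta=M(\omega-\omega_p)$. Just to its left we have $\theta=M(\omega-\omega_p)+2\pi$, and the column index is $p-1$ modulo $M$. The factor $e^{\imath\pi}$ then compensates for the limit $-1$. So, on both sides of $\omega_p$, the functions $B_0(\omega)-\delta_p$ and $e^{-\imath M(\omega-\omega_p)/2}B_r(\omega)-\delta_{r-p}$ tend to zero together with their first $K$ derivatives. Hence all the $B_m$ extend to functions of class $C^K$ on $\RR$.

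By \eqref{eq:Qsym}, $B_0$ is even and $B_{M-r}(-\omega)=B_r(\omega)^*$. Moreover, $0\le B_0\le1$, $B_0>0$ on $(-2\pi/M,2\pi/M)$, and
\begin{equation}\label{eq:B}
B_0(\omega)=1+O(|\omega|^{2K+1}),\qquad B_r(\omega)=O(|\omega|^{K+1/2})\qquad\text{as }\omega\to0 .
\end{equation}
Set $H_0=\sqrt M\,B_0$ and, for $1\le r<M/2$,
\[
H_r=\sqrt{M/2}\,(B_r+B_{M-r}),\qquad H_{M-r}=\imath\sqrt{M/2}\,(B_r-B_{M-r}).
\]
If $M$ is even, set also $H_{M/2}=\sqrt M\,B_{M/2}$. Then $H_m(-\omega)=H_m(\omega)^*$ for all $m$, and
\begin{equation}\label{eq:U}
U(\theta)=\begin{pmatrix}1&0\\0&e^{\imath\theta/2}Z\end{pmatrix}Q(\theta),
\end{equation}
where $Z$ is a constant unitary matrix of size $M-1$. In particular, $U(\theta)$ is unitary.

\subsection{Orthonormality and profile}
Let $\wpsi_0(\omega)=\prod_{j\ge1}B_0(M^{-j}\omega)$, and define the other $\wpsi_m$ by \eqref{eq:scal}. By \eqref{eq:B}, the product converges locally uniformly, $\wpsi_0(0)=1$, and $c=\min_{[-\pi,\pi]}\Phi_0>0$. We adapt the usual dominated convergence argument \cite[Ch.~6]{Daub} to obtain orthonormality and the profile together.

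For a bounded function $h$ on $(0,2\pi)$, let $(\mathcal Th)(\theta)=\sum_pB_0(\theta_p)^2h(\theta_p)$. The first two identities in \eqref{eq:mom} say that $\mathcal T1=1$ and $\mathcal TF_K=F_K$. Fix $\theta\in(0,2\pi)$, put $\xi_k=\theta+2k\pi$, and let $\widetilde h$ be the $2\pi$-periodic extension of $h$. By iteration and periodicity,
\[
(\mathcal T^Jh)(\theta)=\sum_{k:\ -M^J\pi\le\xi_k<M^J\pi}\Pi_J(\xi_k)\,\widetilde h(M^{-J}\xi_k),\qquad
\Pi_J(\omega)=\prod_{j=1}^JB_0(M^{-j}\omega)^2 .
\]
In this range of $k$, we have $\Phi_0(\xi_k)\le\Pi_J(\xi_k)\le\Phi_0(\xi_k)/c$. With $h=1$, the left inequality gives $\sum_k\Phi_0(\xi_k)\le1$. The right inequality then allows dominated convergence. If $h$ is continuous on $[0,2\pi]$, we obtain
\[
\lim_{J\to\infty}(\mathcal T^Jh)(\theta)=h(0)\sum_{k\ge0}\Phi_0(\xi_k)+h(2\pi)\sum_{k<0}\Phi_0(\xi_k).
\]
The choice $h=1$ proves \eqref{eq:orth}, and the choice $h=F_K$ proves that $F=F_K$. The functions $\psi_m$ are real and square integrable, so they form an orthonormal analysis.

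\subsection{Proof of (i)}
The order $K+1/2$ follows from \eqref{eq:B}. For the localization, put $\|\phi\|_*^2=\operatorname{ess\,sup}_\theta\sum_k|\phi(\theta+2k\pi)|^2$. This norm controls the $\LL^2$ norm, and $\|\wpsi_0\|_*=1$. For a $2\pi$-periodic function $B$,
\[
\|B(\cdot/M)\,\phi(\cdot/M)\|_*\le A(B)\,\|\phi\|_*,\qquad A(B)^2=\sup_\theta\sum_p|B(\theta_p)|^2 .
\]
We have $A(B_0)=1$. Let $A_K=\max_{q\le K}A(B_0^{(q)})$. For $1\le q\le K$, differentiating the partial products and passing to the limit gives
\[
\wpsi_0^{(q)}(\omega)=\sum_{j_1,\ldots,j_q\ge1}M^{-j_1-\cdots-j_q}\prod_{j\ge1}B_0^{(q_j)}(M^{-j}\omega),
\]
where $q_j$ is the number of indices $j_i$ equal to $j$. The convergence is locally uniform, because $|B_0|\le1$ and its first $K$ derivatives are bounded. Each product is obtained from $\wpsi_0$ by finitely many operations $\phi\mapsto B(\cdot/M)\phi(\cdot/M)$, and at most $q$ of them have $B\ne B_0$. Its norm $\|\cdot\|_*$ is thus at most $A_K^q$. Summing, we find that $\wpsi_0^{(q)}\in\LL^2(\RR)$ for $q\le K$. Since $H_m$ is periodic and of class $C^K$, \eqref{eq:scal} gives the same property for $\wpsi_m$. Hence $t^K\psi_m(t)\in\LL^2(\RR)$.

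\subsection{Proof of (ii) and (iii)}
We have $F(\theta_p)=\lambda_p(\theta)$. By \eqref{eq:diag} and \eqref{eq:U},
\[
\big(V_{m,m'}(\theta)\big)_{m,m'\in\NMs}=Z\,\diag\big(\nu_1(\theta),\ldots,\nu_{M-1}(\theta)\big)\,Z^* .
\]
The entries of this matrix are trigonometric polynomials of degree at most $K$, so \eqref{eq:V} gives \eqref{eq:band}.

For a half-integer $x$ and an integer $k$, we have $\int_0^{2\pi}\cos(k\theta)\sin(x\theta)\,d\theta=2x/(x^2-k^2)$. Whenever $F'$ is an even trigonometric polynomial of degree at most $K$, \eqref{eq:app} therefore reads
\begin{equation}\label{eq:rat}
\Gamma_{0,0}[\ell]=\frac{\sigma^2}{\pi^2}\sum_{|k|\le K}\frac{a_k}{x_\ell^2-k^2}.
\end{equation}
As a function of $x=x_\ell$, the sum is a polynomial divided by $x^2\prod_{q=1}^K(1-x^2/q^2)$. For $F'=\rho_K$, we have $\sum_ka_kk^{2q}=0$ for all $q<K$, so the sum is $O(x^{-2K-2})$ at infinity. The polynomial is then constant. Letting $x\to0$ shows that it equals $a_0=1$. This proves \eqref{eq:appK}.

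\section{Proof of Proposition~\ref{p:opt}}\label{a:opt}

By \eqref{eq:trace}, $a_\ell=a_{M\ell}=a_{M^2\ell}=\cdots$ for $|\ell|>K$. Since $F'$ is integrable, the Riemann--Lebesgue lemma forces $a_\ell=0$ for these $\ell$. Thus $F'\in\mathcal P_K$. It is even by \eqref{eq:Fsym}, and $a_0=1$. So $F'$ is a nonzero polynomial of degree at most $K$ in $\sin^2(\theta/2)$. Let $k_0\le K$ be the lowest power present in it. Then
\begin{equation}\label{eq:odd}
F(\theta)\sim c\,\theta^{2k_0+1}\qquad\text{as }\theta\downarrow0,
\end{equation}
where $c>0$ because $F\ge0$.

(i) By \eqref{eq:flat} and \eqref{eq:Fsym}, $F(\theta)=O(\theta^{2N})$. Hence $2N\le2k_0+1\le2K+1$.

(ii) If $N>K-1/2$, the same inequality forces $k_0=K$. Then $F'$ is proportional to $\sin^{2K}(\theta/2)$, and $a_0=1$ gives $F=F_K$. For $M=2$, equation \eqref{eq:fixed} at $\theta=2\omega$ becomes
\[
F_K(\omega+\pi)-F_K(2\omega)=\tfrac12|H_0(\omega)|^2\big(F_K(\omega+\pi)-F_K(\omega)\big),
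\]
which is \eqref{eq:H0}. The values on $(\pi,2\pi)$ follow from $|H_0(\omega)|^2+|H_0(\omega+\pi)|^2=2$.

(iii) Suppose that $\Phi_0$ had this regularity. As in Appendix~\ref{a:asym}, the series \eqref{eq:F} would define a nonnegative function of class $C^{2K+1}$ on the whole real line. By \eqref{eq:odd}, its first nonzero Taylor term at $0$ would have odd degree, which is impossible. If $\psi_0$ has compact support or exponential decay, then all the derivatives of $\wpsi_0$ are in $\LL^2(\RR)$, so all those of $\Phi_0$ are in $\LL^1(\RR)$. These cases are therefore excluded.

(iv) By \eqref{eq:rat}, $\Gamma_{0,0}[\ell]$ is a rational function of $x_\ell$. This function is nonzero because $a_0=1$, so it has only finitely many zeros.

\section{Proof of Proposition~\ref{p:reg}}\label{a:reg}

We follow the method used for Daubechies's wavelets in \cite[Sec.~7.1]{Daub}. Let $P=|H_0|^2/2\le1$. By \eqref{eq:H0}, $P(\omega)=\int_{2\omega}^{\omega+\pi}\rho_K\big/\int_\omega^{\omega+\pi}\rho_K$ on $[0,\pi]$. The density $\rho_K$ is nonincreasing on $[\pi,2\pi]$ and has mass $1/2$ there. For $\omega\in[\pi/2,\pi]$, the numerator is thus at most $\frac\pi2\rho_K(2\omega)$, and the denominator is at least $\int_\pi^{3\pi/2}\rho_K\ge1/4$. Since $4^K\le(2K+1)\binom{2K}K$, we get $P(\omega)\le(2K+1)\sin^{2K}\omega$ on this interval.

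Put $y=\sin^2(\omega/2)$, and let $\chi(\omega)=1/(1-y)$ if $y\le1/2$ and $\chi(\omega)=4y$ otherwise. Then
\[
P(\omega)\le(2K+1)\big(\cos^2(\omega/2)\,\chi(\omega)\big)^K\qquad\text{for all }\omega\in\RR .
\]
We always have $\chi\le4$, and $\chi(\omega)\le3$ if $y\le3/4$. If $y>3/4$, then $\sin^2\omega=4y(1-y)$ gives
\[
\chi(\omega)\chi(2\omega)\le\max\{8,\,64y^2(1-y)\}\le9 .
\]
Group the factors singly or in such pairs, starting from $j=J$. This yields $\prod_{j=1}^J\chi(2^{-j}\omega)\le4\cdot3^J$. For $2^{J-1}\pi\le|\omega|\le2^J\pi$, we also have
\[
\prod_{j=1}^J\cos^2(2^{-j-1}\omega)=\frac{\sin^2(\omega/2)}{4^J\sin^2(2^{-J-1}\omega)}\le2\cdot4^{-J}.
\]
In this range, therefore,
\[
\Phi_0(\omega)\le\prod_{j=1}^JP(2^{-j}\omega)\le8^K\big((2K+1)(3/4)^K\big)^J=8^K\,2^{-2s_KJ}.
\]
This proves the claim for $m=0$. The case $m=1$ follows from $|\wpsi_1(\omega)|\le|\wpsi_0(\omega/2)|$.

\end{document}
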